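\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\title{Convergence and periodic solutions of the Ollivier Ricci flow on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ricci flow of Bai, Lin, Lu, Wang and Yau on a finite weighted graph, where the random walk crosses an edge of length $w$ with probability proportional to $w^a$. We show that the flow preserves the triangle inequality, so that it exists for all time without surgery. Our main result is that the normalized flow converges on every graph, from every initial metric, if and only if $a=0$. For $a=0$ the limit has constant curvature on its support, and for each $a\neq0$ we construct a graph with a nonconstant periodic solution. We also prove the conjecture of Bai, Hua, Lin and Liu that for $a=-1$ the flow on every tree converges to a metric of constant curvature.
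\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} evolves a Riemannian metric by $\partial_t g=-2\,\mathrm{Ric}$. It is useful because it tends to carry a metric towards a canonical one. In particular it does not run in circles: Perelman \cite{Per} proved that a solution on a closed manifold which returns to its initial metric, up to scaling and diffeomorphism, is a soliton.

Ollivier \cite{Oll} defined a Ricci curvature for Markov chains and proposed a corresponding flow, which Ni, Lin, Luo and Gao \cite{NLLG} later used to detect communities in networks. Bai, Lin, Lu, Wang and Yau \cite{BLLWY} set up the flow in continuous time for the Lin--Lu--Yau curvature $\kappa$ of \cite{LLY}. On a finite graph with edge lengths $w_e$ it reads
\begin{equation}\label{eq:flow}
\frac{dw_e}{dt}=-\kappa_e w_e,
\end{equation}
and its normalized form, in which the total length is $1$, is
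\begin{equation}\label{eq:nflow}
\frac{dw_e}{dt}=-\kappa_e w_e+w_e\sum_{h\in E}\kappa_h w_h .
\end{equation}
The random walk that defines $\kappa$ crosses an edge $e$ with probability proportional to $\gamma(w_e)$. In \cite{BLLWY} the function $\gamma$ is one-to-one and is chosen to make the curvature scale invariant, which leads to $\gamma(x)=x^a$ with $a\ne0$. The exponent $a=0$ gives the simple random walk of \cite{LLY}.

The main theorem of \cite{BLLWY} gives a unique solution for all time, subject to a surgery: an edge is deleted once it is longer than the distance between its endpoints. That paper leaves two questions open.
\begin{enumerate}
\item Does this surgery ever take place?
\item Does the normalized flow converge, and does the limit have constant curvature?
\end{enumerate}

Later work on existence has either kept a surgery \cite{BLL,LY} or avoided it by changing the equation, as Ma and Yang \cite{MY} do. On convergence, the closest result is due to Li and M\"unch \cite{LM}. They treat a discrete time flow with a fixed random walk, delete edges when the ratio of adjacent lengths passes a threshold, and prove convergence to constant curvature on each remaining component. In continuous time, the results we know for arbitrary initial metrics concern trees. Paths and stars with $a=-1$ are treated in \cite{BLLWY}. For a fixed walk on a tree the flow is linear, and its convergence is proved in \cite{BLL,BCH}. For $a=-1$, Bai, Hua, Lin and Liu \cite{BHLL} proved that the unnormalized lengths on a tree have limits in $[0,\infty]$, and conjectured that the normalized flow converges to a metric of constant curvature. A different flow, in which the distance is frozen and only the walk evolves, is studied in \cite{LL}.

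In this paper we answer both questions. Theorem \ref{thm:exist} shows that, starting from a metric, the surgery never takes place. Our main result, Theorem \ref{thm:main}, says that
\begin{center}
\emph{the normalized flow converges on every finite connected graph,\\ from every initial metric, if and only if $a=0$.}
\end{center}
For $a=0$ we find the asymptotic form of every edge length, with no deletions and no bound on the ratios of lengths (Theorem \ref{thm:fixed}). The limit has constant curvature on its support, and this constant is the best Ricci lower bound available on the graph. For each $a\neq0$ we construct a nonconstant periodic solution (Theorem \ref{thm:periodic}). So the second question has a negative answer for every exponent allowed in \cite{BLLWY}, and Perelman's theorem has no analogue for these flows. On trees the exponent $a=-1$ behaves well, and we prove the conjecture of \cite{BHLL} with a formula for the limiting curvature (Theorem \ref{thm:tree}).

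Section \ref{sec:notation} contains the definitions and two lemmas. In Section \ref{sec:flow} we remove the surgery and state the main theorem. The periodic solutions are constructed in Section \ref{sec:periodic}, and the two convergence theorems are proved in Section \ref{sec:conv}.

\section{Notations and lemmas}\label{sec:notation}

Throughout, $G=(V,E)$ is a finite connected simple graph with at least one edge, and $d_x$ is the degree of $x$. A weight $w\in(0,\infty)^E$ determines the shortest path distance $d$ on $V$. We call $w$ a \emph{metric} if $w_{xy}=d(x,y)$ for every edge $xy$. Given a locally Lipschitz function $\gamma:(0,\infty)\to(0,\infty)$, put
\[
p(x,y)=\frac{\gamma(w_{xy})}{\sum_{z\sim x}\gamma(w_{xz})}\quad(y\sim x),\qquad
\Delta f(x)=\sum_{y\sim x}p(x,y)\big(f(y)-f(x)\big).
\]

\begin{definition}\cite{Oll,LLY,BLLWY}
Let $\mu_x^\alpha$ have mass $\alpha$ at $x$ and mass $(1-\alpha)p(x,y)$ at each $y\sim x$. Let $W$ be the $L^1$ transportation distance for $d$. The \emph{curvature} of a pair $x\neq y$ is
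\[
\kappa(x,y)=\lim_{\alpha\to1}\frac1{1-\alpha}\Big(1-\frac{W(\mu_x^\alpha,\mu_y^\alpha)}{d(x,y)}\Big).
\]
\end{definition}

If $\gamma(x)=x^a$, then $\kappa$ is invariant under scaling, and dividing a solution of \eqref{eq:flow} by its total length gives a solution of \eqref{eq:nflow}. Some normalized lengths may tend to zero, so we follow \cite{BHLL} in asking for constant curvature only on the support of the limit.

\begin{definition}\label{def:conv}
A solution of \eqref{eq:nflow} \emph{converges to a metric of constant curvature $\kappa^*$} if $w(\infty)=\lim_{t\to\infty}w(t)$ exists in $[0,1]^E$ and $\kappa_e(t)\to\kappa^*$ for every $e$ with $w_e(\infty)>0$.
\end{definition}

Write $T_{xy}(w)=W(\mu_x^{1/2},\mu_y^{1/2})$. The first equality below is due to Liu and Yang \cite{LY}, extending \cite{BCLMP}, and the formula with the Laplacian is due to M\"unch and Wojciechowski \cite{MW}. We recall the short proof from \cite{LY}.

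\begin{lemma}\label{lem:curv}
For $x\ne y$,
\[
-\kappa(x,y)\,d(x,y)=2\big(T_{xy}-d(x,y)\big)=\max_f\big(\Delta f(y)-\Delta f(x)\big),
\]
where $f$ runs over the $1$-Lipschitz functions with $f(y)-f(x)=d(x,y)$.
\end{lemma}

\begin{proof}
For $\alpha>1/2$, every coupling of $\mu_x^\alpha$ and $\mu_y^\alpha$ moves mass at least $2\alpha-1$ from $x$ to $y$. By complementary slackness, an optimal Kantorovich potential satisfies $f(y)-f(x)=d(x,y)$. Hence $W(\mu_x^\alpha,\mu_y^\alpha)=d(x,y)+(1-\alpha)\max_f(\Delta f(y)-\Delta f(x))$. Now let $\alpha\to1$ and $\alpha\to1/2$.
\end{proof}

We also need Kamke's comparison principle; see \cite[Chapter 3]{Smith}. Inequalities between vectors are meant in each coordinate.

\begin{lemma}\label{lem:kamke}
Let $F(t,u)$ be continuous and Lipschitz in $u\in\R^I$, and let $F_e$ be nondecreasing in $u_f$ for all $f\neq e$. If $u'\le F(t,u)$ and $v'\ge F(t,v)$ for $t\ge t_0$, and $u(t_0)\le v(t_0)$, then $u(t)\le v(t)$ for all $t\ge t_0$.
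\end{lemma}

\section{Continuous Ricci flow without surgery}\label{sec:flow}

\subsection{Existence and uniqueness of the solution}

\begin{theorem}\label{thm:exist}
Let $\gamma$ be locally Lipschitz and let $w(0)$ be a metric, of total length $1$ in the normalized case. Then each of \eqref{eq:flow} and \eqref{eq:nflow} has a unique positive solution on $[0,\infty)$, and $w(t)$ is a metric for every $t$. An edge which is the only shortest path between its endpoints at time $0$ remains so at all times.
\end{theorem}

\begin{proof}
The distance $d$ and the walk $p$ are locally Lipschitz in $w\in(0,\infty)^E$. Changing $d$ by at most $\epsilon$ changes $W$ by at most $\epsilon$, and $W$ is Lipschitz in the two measures. So $T$ is locally Lipschitz. By Lemma \ref{lem:curv} so is $\kappa$, and uniqueness follows.

For existence, consider the auxiliary equation
\begin{equation}\label{eq:aux}
w_e'=2\big(T_e(w)-w_e\big)+Rw_e,
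\end{equation}
where $R=0$ for \eqref{eq:flow} and $R=2\sum_h(w_h-T_h(w))$ for \eqref{eq:nflow}. By Lemma \ref{lem:curv}, it agrees with the Ricci flow whenever $w$ is a metric. Let $S=\sum_h w_h$, so that $0\le T_e\le S$. In the unnormalized case $w_e'\ge-2w_e$ and $S'\le2|E|S$. In the normalized case $S'=R(S-1)$, so $S\equiv1$ and $w_e'\ge-2|E|w_e$. In both cases \eqref{eq:aux} has a positive solution on $[0,\infty)$.

Let $xy$ be an edge, let $P$ be a path from $x$ to $y$, and put $\phi=\sum_{h\in P}w_h-w_{xy}$. Since $W$ satisfies the triangle inequality, $T_{xy}\le\sum_{h\in P}T_h$. Hence $\phi'\ge(R-2)\phi$, and both $\phi\ge0$ and $\phi>0$ are preserved. Thus $w(t)$ is always a metric, and it solves the Ricci flow.
\end{proof}

\begin{remark}
If the initial weight is not a metric, the process in \cite{BLLWY} deletes the edges with $w_{xy}>d(x,y)$ at time $0$. This does not change $d$, and it leaves a metric on a connected graph. By Theorem \ref{thm:exist}, the flow never produces another such edge.
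\end{remark}

\subsection{Long time behavior}

From now on $\gamma(x)=x^a$ with $a\in\R$.

\begin{theorem}\label{thm:main}
The normalized Ricci flow converges on every finite connected graph, from every initial metric, if and only if $a=0$. In that case it converges to a metric of constant curvature.
\end{theorem}

The two directions are contained in Theorems \ref{thm:periodic} and \ref{thm:fixed}.

\section{Periodic solutions to the continuous Ricci flow}\label{sec:periodic}

\begin{theorem}\label{thm:periodic}
For every $a\neq0$ there is a finite connected regular graph on which \eqref{eq:nflow} has a nonconstant periodic solution. Along this solution every edge is the only shortest path between its endpoints, and any two lengths differ by a factor of at most $2$.
\end{theorem}

We first build a family of graphs whose curvature can be computed exactly. We then reduce the flow on some of them to a planar system with a Hopf bifurcation.

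\subsection{Twisted products of affine planes}

Fix an odd prime $q$. For $\sigma\in\F_q$, let $X_\sigma$ be the graph on $\F_q^2$ in which two points are adjacent when the line through them is not vertical and its slope is not $\sigma$. In the coordinates $(v,c-\sigma v)$, adjacency means differing in both coordinates. So $X_\sigma$ is regular of degree $(q-1)^2$ and has diameter $2$, and two adjacent points $P,P'$ have $(q-2)^2$ common neighbors.

The remaining neighbors of $P$, other than $P'$, will be called \emph{private}, and likewise for $P'$. The two sets of private neighbors are joined by a perfect matching in $X_\sigma$. Indeed, rescale the new coordinates so that $P=(0,0)$ and $P'=(1,1)$, and for $s\neq0,1$ match $(1,s)$ with $(s,0)$ and $(s,1)$ with $(0,s)$.

Let $H$ be a directed graph on a finite set $B$, with no loops and no pair of opposite arcs. We define a graph $G(H,q)$ on $(\F_q^2)^B$. For a vertex $x$, write $x_\beta=(v_\beta(x),c_\beta(x))$ and
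\[
\sigma_\beta(x)=\sum_{\delta:\ \beta\to\delta}v_\delta(x).
\]
Join $x$ and $y$ by an edge of \emph{type} $\beta$ if they differ only in the coordinate $\beta$, and $x_\beta,y_\beta$ are adjacent in $X_{\sigma_\beta(x)}$. This is symmetric, since $\sigma_\beta$ does not depend on the coordinate $\beta$. The graph is connected, and each vertex lies on $(q-1)^2$ edges of each type.

Give every edge of type $\beta$ the length $w_\beta>0$. A path between the endpoints of such an edge must use an edge of type $\beta$. So every edge is the only shortest path between its endpoints. Put $y_\beta=w_\beta^a$ and $Z=(q-1)^2\sum_\beta y_\beta$.

\begin{lemma}\label{lem:twist}
Suppose that $w_\beta\le2w_\delta$ for every arc $\beta\to\delta$. Then every edge of type $\beta$ has curvature
\[
\kappa_\beta=\frac1Z\Big[\big((q-2)^2+2\big)y_\beta-(q-1)\sum_{\delta:\ \beta\to\delta}y_\delta-(q-1)\sum_{\delta:\ \delta\to\beta}y_\delta\frac{w_\delta}{w_\beta}\Big].
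\]
\end{lemma}

\begin{proof}
Let $xx'$ be an edge of type $\beta$. Put $P=x_\beta$, $P'=x'_\beta$ and $\sigma=\sigma_\beta(x)$, and let $\tau\ne\sigma$ be the slope of the line $PP'$. Let $N_\delta(x)$ be the set of neighbors of $x$ along edges of type $\delta$, and let $f$ be $1$-Lipschitz with $f(x')-f(x)=w_\beta$. For any bijections $\pi_\delta:N_\delta(x)\to N_\delta(x')$,
\begin{equation}\label{eq:pair}
Z\big(\Delta f(x')-\Delta f(x)\big)=\sum_\delta y_\delta I_\delta,\qquad
I_\delta=\sum_{z\in N_\delta(x)}\big(f(\pi_\delta z)-f(z)-w_\beta\big).
\end{equation}
We bound $I_\delta$ in four cases.

(a) $\delta=\beta$. Send $x'$ to $x$, fix the common neighbors, and match the private neighbors along edges. This gives $I_\beta\le-((q-2)^2+2)w_\beta$.

(b) $\beta\to\delta$. There is no arc $\delta\to\beta$, so $\sigma_\delta(x)=\sigma_\delta(x')$. Let $\pi_\delta z$ be $z$ with $P$ replaced by $P'$. The step from $x$ to $z$ adds the increment of $v_\delta$ to $\sigma_\beta$, and each nonzero increment occurs for $q-1$ choices of $z$. Hence $\sigma_\beta(z)=\tau$ for exactly $q-1$ choices, and for these $d(z,\pi_\delta z)\le2w_\beta$. For the others, $z$ and $\pi_\delta z$ are adjacent. So $I_\delta\le(q-1)w_\beta$.

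(c) $\delta\to\beta$. Steps of type $\delta$ do not change $\sigma_\beta$. The slopes $s=\sigma_\delta(x)$ and $s'=\sigma_\delta(x')$ differ, because $v_\beta(x)\neq v_\beta(x')$. Let $L_\delta$ and $L'_\delta$ be the lines of slopes $s$ and $s'$ through $x_\delta$, with $x_\delta$ removed. The neighborhoods of $x_\delta$ in $X_s$ and $X_{s'}$ agree, except that the first contains $L'_\delta$ and the second contains $L_\delta$. If $z_\delta\notin L'_\delta$, define $\pi_\delta z$ as in (b); it is adjacent to $z$. If $z_\delta=x_\delta+(v,s'v)$, replace $P$ by $P'$ and also replace $z_\delta$ by $x_\delta-(v,sv)\in L_\delta$. The line through these two points has slope $(s+s')/2\ne s$, so $d(z,\pi_\delta z)\le w_\delta+w_\beta$. Hence $I_\delta\le(q-1)w_\delta$.

(d) For every other $\delta$, define $\pi_\delta$ as in (b). Then $z$ and $\pi_\delta z$ are adjacent, and $I_\delta\le0$.

By Lemma \ref{lem:curv} and \eqref{eq:pair}, it remains to find one $f$ that attains all these bounds. Define $F_0,F_1$ on $\F_q^2$ as follows. Let $F_0$ be $0$ at $P$ and its private neighbors in $X_\sigma$, let it be $1$ at $P'$ and its private neighbors, and let it be $1/2$ elsewhere. Let $F_1(P)=-1/2$, $F_1(P')=3/2$, and $F_1=1/2$ elsewhere. For $\delta\to\beta$, let $g_\delta$ be $1/2$ on $L_\delta$, $-1/2$ on $L'_\delta$, and $0$ elsewhere. Set
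\[
f(z)=\sum_{\delta:\ \delta\to\beta}w_\delta\,g_\delta(z_\delta)+w_\beta\cdot
\begin{cases}F_0(z_\beta)&\text{if }\sigma_\beta(z)\ne\tau,\\ F_1(z_\beta)&\text{if }\sigma_\beta(z)=\tau.\end{cases}
\]
Along an edge of type $\beta$, the function $f$ changes by at most $w_\beta$, because $P$ and $P'$ are not adjacent in $X_\tau$. Along an edge of type $\delta$ with $\delta\to\beta$, only $g_\delta$ changes, so $f$ changes by at most $w_\delta$. Along an edge of type $\delta$ with $\beta\to\delta$, only $\sigma_\beta$ changes. Since $|F_1-F_0|\le1/2$, the change of $f$ is then at most $w_\beta/2\le w_\delta$. Along all other edges $f$ is constant. So $f$ is $1$-Lipschitz, and $f(x')-f(x)=w_\beta$.

Finally, $f(\pi_\delta z)-f(z)$ equals $-w_\beta$, $0$ or $w_\beta$ on the three kinds of pairs in (a). It equals $2w_\beta$ on the $q-1$ exceptional pairs in (b), $w_\beta+w_\delta$ on the $q-1$ exceptional pairs in (c), and $w_\beta$ on all other pairs. So every bound is attained.
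\end{proof}

\subsection{Reduction to a planar system}

Take integers $m\ge1$, $N\ge0$ and $n\ge\max(m,2N+1)$. Let $B=\Z_3\times\Z_n$, with arcs
\[
(i,j)\to(i+1,j+l)\quad(1\le l\le m),\qquad (i,j)\to(i,j+l)\quad(1\le l\le N).
\]
There are no loops and no opposite arcs. Give the type $(i,j)$ the length $e^{z_i}$, where $z\in\R^3$. If the three lengths are within a factor $2$ of each other, Lemma \ref{lem:twist} gives $-\kappa_{(i,j)}=(q-1)m\,\Xi_i(z)/Z$, where
\begin{equation}\label{eq:theta}
\Xi_i(z)=-\theta e^{az_i}+e^{az_{i+1}}+e^{(1+a)z_{i-1}-z_i},\qquad
\theta=\frac{(q-2)^2+2}{(q-1)m}-\frac{2N}{m}.
\end{equation}
So on these metrics \eqref{eq:flow} becomes $z'=(q-1)m\,\Xi(z)/Z$.

The right side does not change when a constant is added to all $z_i$. The normalized metric determines, and is determined by, the orthogonal projection of $z$ to the plane $\Pi=\{z_1+z_2+z_3=0\}$. Let $Y_\theta$ be the vector field on $\Pi$ obtained by projecting $\Xi$. The projection of $z(t)$ follows a positive multiple of $Y_\theta$. Therefore \emph{each closed orbit of $Y_\theta$ near $0$ gives a nonconstant periodic solution of \eqref{eq:nflow}.}

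\begin{lemma}\label{lem:hopf}
Let $a\ne0$ and $\theta_0=-1-\frac3{2a}$, and fix a neighborhood of $0$ in $\Pi$. If $a\in\{-1,-3\}$, then $Y_{\theta_0}$ has closed orbits in this neighborhood. Otherwise $Y_\theta$ has a closed orbit in it for every $\theta$ in some nonempty open interval.
\end{lemma}

\begin{proof}
We have $Y_\theta(0)=0$. The Jacobian of $\Xi$ at $0$ is circulant, with $\partial_i\Xi_i=-a\theta-1$, $\partial_{i+1}\Xi_i=a$ and $\partial_{i-1}\Xi_i=1+a$. So it acts on $\Pi$ as multiplication by one of the complex numbers
\[
-a(\theta-\theta_0)\pm\tfrac{\sqrt3}{2}\sqrt{-1}.
\]
For $\theta$ near $\theta_0$, the orbits near $0$ therefore wind around $0$. The first return map $h_\theta(\rho)$ on a ray is defined and continuous in $(\theta,\rho)$ for $0<\rho\le\rho_0$, and
\begin{equation}\label{eq:return}
\lim_{\rho\to0}h_\theta(\rho)/\rho=\exp\big(-4\pi a(\theta-\theta_0)/\sqrt3\big).
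\end{equation}

Since $\sum_j\partial_j\Xi_i=a\Xi_i$, the divergence of $Y_\theta$ on $\Pi$ is
\[
\sum_i\Big(\partial_i\Xi_i-\frac a3\Xi_i\Big)=-\frac a3(2\theta+1)\sum_ie^{az_i}-\Big(1+\frac a3\Big)\sum_ie^{(1+a)z_{i-1}-z_i}.
\]
Setting $\theta=\theta_0$ and using $\sum_iz_{i-1}z_i=-|z|^2/2$ on $\Pi$, we get
\[
\operatorname{div}Y_{\theta_0}=\Big(1+\frac a3\Big)\sum_i\big(e^{az_i}-e^{(1+a)z_{i-1}-z_i}\big)=-\frac{(a+1)(a+3)}2|z|^2+O(|z|^3).
\]
Consider the region bounded by one turn of the orbit through $\rho$ and the radial segment from $\rho$ to $h_{\theta_0}(\rho)$. The outward flux through its boundary has the sign of $h_{\theta_0}(\rho)-\rho$, and it equals the integral of the divergence.

If $a\in\{-1,-3\}$, the exact expression for the divergence vanishes identically, so all small orbits are closed. Otherwise let $\varepsilon=\pm1$ be the sign of $-(a+1)(a+3)$, and fix a small $\rho_1$. Then $h_\theta(\rho_1)-\rho_1$ has sign $\varepsilon$ for $\theta=\theta_0$, hence for all $\theta$ near $\theta_0$. Take $\theta$ on the side of $\theta_0$ where $a(\theta-\theta_0)$ has sign $\varepsilon$. By \eqref{eq:return}, $h_\theta(\rho)-\rho$ has sign $-\varepsilon$ for very small $\rho$. So $h_\theta$ has a fixed point in $(0,\rho_1)$.
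\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
We only need to realize the values of $\theta$ in Lemma \ref{lem:hopf} by \eqref{eq:theta}. For $a=-1$ we have $\theta_0=1/2$, which is given by $(q,m,N)=(3,3,0)$. For $a=-3$ we have $\theta_0=-1/2$, which is given by $(3,1,1)$. In the other cases we must hit an open interval. Choose $m$ so that $2/m$ is less than its length, then a prime $q$ so large that the first term of $\theta$ lies to the right of the interval, and then a suitable $N$.
\end{proof}

\begin{example}
For $\gamma(x)=1/x$ the periodic solutions are explicit. Take $q=m=n=3$ and $N=0$, so that $G$ is $36$-regular on $3^{18}$ vertices. Let $w_1,w_2,w_3$ be the three lengths, and put $p_i=w_i^{-1}/\sum_jw_j^{-1}$. Lemma \ref{lem:twist} gives $\kappa_i=-(p_i+2p_{i+1})/4$, and the flow becomes
\[
p_i'=\tfrac14\,p_i\,(p_{i-1}-p_{i+1}).
\]
This is the classical rock--paper--scissors equation. It conserves $p_1p_2p_3$, and every solution near $(\frac13,\frac13,\frac13)$ is periodic.
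\end{example}

\section{Convergence of Ricci flow}\label{sec:conv}

\subsection{Ricci flow with a fixed random walk}

\begin{theorem}\label{thm:fixed}
Let $a=0$. There are real numbers $\kappa_e^\infty$ and integers $k_e\ge0$, depending only on $G$, such that every solution of \eqref{eq:flow} starting from a metric satisfies
\[
w_e(t)=(c_e+o(1))\,t^{k_e}e^{-\kappa_e^\infty t},\qquad \kappa_e(t)\to\kappa_e^\infty\qquad(t\to\infty)
\]
with constants $c_e>0$. The normalized flow converges to a metric of constant curvature
\[
\kappa^*=\min_e\kappa_e^\infty=\sup_{w}\ \min_e\kappa_e(w),
\]
where the supremum is over all metrics on $G$.
\end{theorem}

The proof uses only that $p$ does not depend on $w$, so it applies to any fixed walk. We deduce the theorem from the following lemma.

\begin{lemma}\label{lem:min}
Let $I$ be a finite set. For $e\in I$, let $\cR_e$ be a finite nonempty set of row vectors $r\in[0,\infty)^I$ with $r_e\ge1$. There are $\lambda_e\in\R$ and integers $k_e\ge0$ such that, for every positive solution of
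\begin{equation}\label{eq:min}
u_e'=\min_{r\in\cR_e}r\cdot u\qquad(e\in I),
\end{equation}
each quotient $u_e(t)/(t^{k_e}e^{\lambda_et})$ has a finite positive limit.
\end{lemma}

Equations of this kind, mostly with a maximum in place of the minimum, are classical in dynamic programming; see Sladk\'y \cite{Sla} and Zijm \cite{Zijm}. We have no reference for the statement in the form we need, so we prove it in full. Step 1 follows Blackwell's method \cite{Bla} of expanding the resolvent, and Step 3 adapts an argument of Li and M\"unch \cite{LM}.

\begin{proof}
The right side of \eqref{eq:min} is monotone and homogeneous, so Lemma \ref{lem:kamke} applies. In particular, any two positive solutions stay within a constant factor of each other. A \emph{policy} is a matrix $A$ whose row $A_e$ lies in $\cR_e$ for every $e$.

\smallskip
\emph{Step 1: each $u_e$ lies between two positive multiples of $t^{k_e}e^{\lambda_et}$ for large $t$.}
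Fix a positive vector $b$. For $s>0$ put
\[
R^A(s)=\sum_{j\ge0}s^{-j-1}A^jb\in(0,\infty]^I .
\]
Iterate the monotone map $v\mapsto s^{-1}(b_e+\min_{r\in\cR_e}r\cdot v)_{e\in I}$ from $v=0$, with the convention $0\cdot\infty=0$. The iterates increase to a fixed point $R(s)$, and $R(s)\le R^A(s)$ for every policy. If each row $A_e$ minimizes $r\cdot R(s)$, then $sR(s)=b+AR(s)$. This gives $R(s)\ge R^A(s)$, hence equality. We call such a policy \emph{optimal at $s$}.

Let $\rho_e^A=\limsup_j(A^jb)_e^{1/j}\ge1$. The function $R_e^A$ is infinite for $s<\rho_e^A$ and rational for $s>\rho_e^A$. By Pringsheim's theorem it has a pole at $\rho_e^A$. Define $\lambda_e=\min_A\rho_e^A$.

Fix one of these values $\lambda$, and put $K=\{e:\lambda_e\le\lambda\}$ and $J=\{e:\lambda_e=\lambda\}$. Choose $s_i\downarrow\lambda$ and one policy $A$ that is optimal at every $s_i$. For large $i$, $R_e(s_i)$ is finite exactly when $e\in K$. So the rows $A_e$ with $e\in K$ are supported in $K$, and the restriction of $A$ to $K$ has spectral radius at most $\lambda$. All its eigenvalues other than $\lambda$ have smaller real part. Hence on $K$
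\[
e^{tA}b=e^{\lambda t}\big(P(t)+O(e^{-\eta t})\big),\qquad P'=(A-\lambda)P,
\]
for some $\eta>0$ and some polynomial vector $P=\sum_jP^{(j)}t^j$. Taking Laplace transforms, the principal part of $R^A$ at $\lambda$ is $\sum_jj!\,P^{(j)}(s-\lambda)^{-j-1}$.

If $e\in K\setminus J$, then $R_e^A(s_i)=R_e(s_i)$ is bounded, so $P_e=0$. If $e\in J$, then $\rho_e^A=\lambda$, so $P_e$ has a positive leading coefficient; let $k_e$ be its degree. If $e\in J$ and $r\in\cR_e$ is supported in $K$, then $(r-A_e)\cdot R^A(s_i)\ge0$ for all large $i$. Looking at the leading term of the principal part, we get $(r-A_e)\cdot P(t)\ge0$ for large $t$. Therefore $e^{\lambda t}P(t)$, restricted to $J$, solves
\begin{equation}\label{eq:J}
v_e'=\min\big\{r|_J\cdot v:\ r\in\cR_e\text{ is supported in }K\big\}\qquad(e\in J)
\end{equation}
for large $t$.

On $K$ we have $u'\le Au$, so $u\le Ce^{tA}b$. This is the upper bound on $J$. For the lower bound we use descending induction on $\lambda$. By induction, the coordinates outside $K$ grow at an exponential rate greater than $\lambda$, while $A_e\cdot u$ grows at rate at most $\lambda$. So for $e\in J$ and large $t$, the minimum in \eqref{eq:min} is attained at a row supported in $K$. Then $u|_J$ is a supersolution of \eqref{eq:J}, and $u\ge ce^{\lambda t}P$ on $J$ for some $c>0$ and all large $t$. The numbers $\lambda_e$ and $k_e$ describe the growth of $u$, so they do not depend on $b$.

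\smallskip
\emph{Step 2: reduction to a single exponent.}
The coordinates in $K\setminus J$ are exponentially smaller than those in $J$. So for large $t$, the derivative of $u_e$, $e\in J$, exceeds the right side of \eqref{eq:J} by an amount between $0$ and $Ce^{-\eta t}u_e$, with a smaller $\eta>0$ if necessary. Let $v$ solve \eqref{eq:J} with $v(t_0)=u(t_0)|_J$, where $t_0$ is large. Then
\[
v(t)\le u(t)|_J\le\exp\big(Ce^{-\eta t_0}/\eta\big)\,v(t)\qquad(t\ge t_0).
\]
The factor tends to $1$ as $t_0\to\infty$, so it suffices to prove the lemma for \eqref{eq:J}. This system has the same form as \eqref{eq:min}, and its growth orders are those of its solution $e^{\lambda t}P$. We may therefore assume that $\lambda_e=\lambda$ for all $e\in I$.

Put $U=e^{-\lambda t}u$ and $I_k=\{e:k_e=k\}$. Let $\cR_e^*$ consist of the rows in $\cR_e$ that vanish at every $f$ with $k_f>k_e$. The policy in Step 1 has $A_e\in\cR_e^*$, because $A_e\cdot P=P_e'+\lambda P_e$ has degree $k_e$. By the bounds of Step 1, for large $t$ we thus have
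\begin{equation}\label{eq:U}
U_e'=\min_{r\in\cR_e^*}r\cdot U-\lambda U_e .
\end{equation}

\smallskip
\emph{Step 3: convergence on $I_0$.}
The equations \eqref{eq:U} with $e\in I_0$ form a closed system. In this step all vectors are restricted to $I_0$, where $U$ is bounded above and away from $0$. Let $c$ be a limit point of $U(t)$, and let $Y(t)$ be the solution with $Y(0)=c$. It obeys the same bounds.

Fix $h>0$. By comparison, $\max_eU_e(t+h)/U_e(t)$ is nonincreasing; call its limit $M$. Then $\max_eY_e(t+h)/Y_e(t)=M$ for all $t\ge0$. The vector $\zeta(t)=MY(t)-Y(t+h)$ is nonnegative and satisfies $\zeta'\ge-\lambda\zeta$. So the nonempty set $\{e:\zeta_e(t)=0\}$ can only shrink, and some $e$ has $Y_e(t+h)=MY_e(t)$ for all $t\ge0$. The bounds on $Y$ force $M=1$, so $Y(h)\le c$. The same argument with the minimum ratio gives $Y(h)\ge c$.

Thus $c$ is an equilibrium, and so are its positive multiples. Once $U(t)$ lies between $(1-\epsilon)c$ and $(1+\epsilon)c$, it stays there. Hence $U\to c$ on $I_0$.

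\smallskip
\emph{Step 4: convergence on $I_k$ for $k\ge1$.}
Repeat Step 1 with a vector $b$ equal to $c$ on $I_0$. We obtain a policy $A$ and a polynomial vector $Q$, with $\deg Q_e=k_e$, that solves \eqref{eq:U} for large $t$. On $I_0$ we have $Ac\ge\lambda c$, so $R^A(s)\ge c/(s-\lambda)$ there. A policy that attains the minimum in the equilibrium equation for $c$ shows that $R(s)\le c/(s-\lambda)$ on $I_0$. As $A$ is optimal at $s_i$, it follows that $Q=c$ on $I_0$.

We prove by induction on $k$ that $U_e/Q_e\to1$ for $e\in I_k$. The case $k=0$ has just been shown. Let $k\ge1$, and regard \eqref{eq:U} on $I_k$ as a system with forcing terms $\phi_r(t)=\sum_{k_f<k}r_fU_f(t)$. The vector $Q$ solves the same system with the polynomial forcing terms $\psi_r(t)=\sum_{k_f<k}r_fQ_f(t)$. Given $0<\epsilon<1$, choose $t_0$ such that on $[t_0,\infty)$ both systems hold, $Q$ is positive, every $\psi_r$ is nondecreasing, and
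\[
(1-\epsilon)\psi_r\le\phi_r\le(1+\epsilon)\psi_r .
\]
For any $L\ge0$, the function $(1+\epsilon)Q(t+L)$ is then a supersolution of the system for $U$ on $[t_0,\infty)$, and $(1-\epsilon)Q(t-L)$ is a subsolution on $[t_0+L,\infty)$. Both $U$ and $Q$ tend to infinity on $I_k$. So for large $L$ we have, on $I_k$,
\[
U(t_0)\le(1+\epsilon)Q(t_0+L),\qquad (1-\epsilon)Q(t_0)\le U(t_0+L).
\]
Lemma \ref{lem:kamke} gives $(1-\epsilon)Q(t-L)\le U(t)\le(1+\epsilon)Q(t+L)$ on $I_k$ for large $t$. Since $Q$ is a polynomial and $\epsilon$ is arbitrary, $U_e/Q_e\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Theorem \ref{thm:exist} and Lemma \ref{lem:curv}, $w'=2(T(w)-w)$. For $a=0$ the polytope of couplings does not depend on $w$. So $T_e(w)$ is a minimum over the vertices of this polytope and over choices of simple paths, that is, a minimum of finitely many linear forms in $w$ with nonnegative coefficients. The function $u=e^{3t}w$ solves $u'=2T(u)+u$, which has the form \eqref{eq:min}. Lemma \ref{lem:min} gives the asymptotics of $w_e$, with $\kappa_e^\infty=3-\lambda_e$.

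All ratios $u_f/u_e$ now converge in $[0,\infty]$. Hence $3-\kappa_e(t)=\min_r r\cdot u/u_e$ has a limit in $[1,\infty]$. This limit is $\lambda_e$, because $3-\kappa_e=(\log u_e)'$ and $t^{-1}\log u_e\to\lambda_e$. The normalized lengths converge, and the limit is supported on the edges for which $(\lambda_e,k_e)$ is lexicographically largest. On these edges $\kappa_e(t)\to\min_h\kappa_h^\infty$.

Finally, suppose that a metric $\bar w$ has $\kappa_e(\bar w)\ge\kappa_0$ for all $e$. Then $e^{-\kappa_0t}\bar w$ is a supersolution of $w'=2(T(w)-w)$, so $\kappa_e^\infty\ge\kappa_0$ for all $e$. Conversely, $\min_e\kappa_e(t)\to\min_e\kappa_e^\infty$ along any solution. This proves the formula for $\kappa^*$.
\end{proof}

\subsection{Ricci flow on trees}

Let $E_u$ be the set of edges at a vertex $u$. Put $\ell_0(t)=t$ and $\ell_j=\log\ell_{j-1}$. The next theorem proves \cite[Conjecture 1]{BHLL}.

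\begin{theorem}\label{thm:tree}
Let $G$ be a tree and let $a=-1$. There are numbers $\alpha_e^{(0)},\dots,\alpha_e^{(J)}$, depending only on $G$, such that every solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:expansion}
\log w_e(t)=\sum_{j=0}^J\alpha_e^{(j)}\ell_j(t)+c_e+o(1),\qquad\kappa_e(t)\to-\alpha_e^{(0)}
\end{equation}
with real constants $c_e$. The normalized flow converges to a metric of constant curvature
\[
\kappa^*=\min_{\emptyset\ne F\subseteq E}\ \frac1{|F|}\sum_{u:\ E_u\subseteq F}(2-d_u).
\]
\end{theorem}

Let $V_3$ be the set of vertices of degree at least $3$, and let $b_e$ be the number of endpoints of $e$ that are leaves. In the variables $x_e=\log w_e$, the curvature formula for trees \cite{BHLL} reads
\begin{equation}\label{eq:treecurv}
\kappa_e(x)=b_e-\sum_{u\in e\cap V_3}(d_u-2)\,p_x(u,e),\qquad p_x(u,e)=\frac{e^{-x_e}}{\sum_{f\in E_u}e^{-x_f}} .
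\end{equation}
Thus $\kappa=\nabla\Phi$ for the convex function
\[
\Phi(x)=\sum_eb_ex_e+\sum_{u\in V_3}(d_u-2)\log\sum_{f\in E_u}e^{-x_f},
\]
and \eqref{eq:flow} is the gradient flow $x'=-\nabla\Phi(x)$. In general $\Phi$ has no minimum, even modulo scaling. We will compare the solution with an explicit approximate solution, using the following known property of symmetric consensus systems (compare \cite{HT}).

\begin{lemma}\label{lem:consensus}
Let $\zeta'=-L(t)\zeta+r(t)$ on $[t_0,\infty)$, where $L$ and $r$ are continuous and $r$ is integrable. Suppose that $L(t)$ is symmetric, with zero row sums and nonpositive off-diagonal entries. Then $\zeta(t)$ converges.
\end{lemma}

\begin{proof}
Since $L$ is positive semidefinite, $\zeta$ is bounded. For a smooth convex function $\phi$,
\[
\frac d{dt}\sum_e\phi(\zeta_e)=\sum_{\{e,f\}}L_{ef}\big(\phi'(\zeta_e)-\phi'(\zeta_f)\big)(\zeta_e-\zeta_f)+\sum_e\phi'(\zeta_e)r_e\le C|r| .
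\]
So $\sum_e\phi(\zeta_e)$ converges. Every polynomial is a difference of smooth convex functions, so all power sums of the $\zeta_e$ converge. The set of limit points of $\zeta$ is therefore finite. It is also connected, so it is a single point.
\end{proof}

The approximate solution is built from iterated logarithms. Expansions of this shape, with a bounded remainder, appear in the work of Soudry et al.\ \cite{SHNGS} on gradient descent for separable data.

\begin{lemma}\label{lem:approx}
There is a smooth function $\xi(t)\in\R^E$, defined for large $t$, such that $\xi'+\kappa(\xi)$ is integrable and $\xi-\sum_{j=0}^J\alpha^{(j)}\ell_j$ converges for suitable vectors $\alpha^{(0)},\dots,\alpha^{(J)}$.
\end{lemma}

\begin{proof}
An \emph{incidence} is a pair $i=(u,e)$ with $u\in V_3$ and $e\in E_u$. The incidences are the edges of a forest on $V_3\sqcup E$. So the \emph{gaps} $\alpha_e-\alpha_u$ of a vector $\alpha\in\R^{V_3\sqcup E}$ can be prescribed arbitrarily. We construct such vectors $\alpha^{(j)}$, and functions $m^{(j)}$ on the incidences, in stages. After each stage every incidence is \emph{active}, \emph{inactive} or \emph{pending}, and only pending incidences change status later.

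At stage $0$, consider the functions $m\ge0$ with $\sum_{e}m(u,e)=d_u-2$ for all $u\in V_3$. Let $m^{(0)}$ minimize $\sum_e(\sum_um(u,e)-b_e)^2$ among them, and put
\[
\alpha_e^{(0)}=\sum_um^{(0)}(u,e)-b_e,\qquad\alpha_u^{(0)}=\min_{e\in E_u}\alpha_e^{(0)} .
\]
By minimality, the gap of $i$ is zero whenever $m^{(0)}_i>0$. Call $i$ active if $m_i^{(0)}>0$, inactive if its gap is positive, and pending otherwise. Every $u\in V_3$ has an active incidence.

At stage $j\ge1$, if pending incidences remain, let $\alpha^{(j)}$ minimize $\frac12\sum_{e\in E}\alpha_e^2$ subject to the gap being $0$ at active incidences and at least $1$ at pending ones. This quadratic program is feasible and bounded below, so it has a minimizer and Lagrange multipliers $m^{(j)}$. They satisfy
\begin{equation}\label{eq:kkt}
\alpha_e^{(j)}=\sum_um^{(j)}(u,e),\qquad\sum_em^{(j)}(u,e)=0 .
\end{equation}
The multiplier is zero at inactive incidences. At a pending incidence it is nonnegative, and it is zero if the gap exceeds $1$. A pending incidence now becomes active if $m_i^{(j)}>0$, and inactive if its gap exceeds $1$.

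Some incidence must change status. Otherwise $m^{(j)}$ is supported on incidences of gap $0$, and \eqref{eq:kkt} gives
\[
\sum_e\big(\alpha_e^{(j)}\big)^2=\sum_{(u,e)}m^{(j)}(u,e)\big(\alpha_e^{(j)}-\alpha_u^{(j)}\big)=0 .
\]
Since every $u$ has an active incidence, $\alpha^{(j)}$ then vanishes on $V_3$ as well. This is impossible, as pending gaps are at least $1$. So after some stage $J$ nothing is pending.

Put $z=\sum_j\alpha^{(j)}\ell_j$ and $m=\sum_jm^{(j)}\ell_j'$. Then
\begin{equation}\label{eq:z}
z_e'=\sum_um(u,e)-b_e,\qquad\sum_em(u,e)=d_u-2 .
\end{equation}
Note that $\ell_j'=\exp(-\ell_1-\dots-\ell_j)$. Suppose that $i=(u,e)$ became active at stage $j$. Its gap is $1$ at the stages $1,\dots,j$ and $0$ at all others, so $e^{z_u-z_e}=\ell_j'$. Moreover
\[
\frac{m_i}{\ell_j'}=m_i^{(j)}+\sum_{l>j}\frac{m_i^{(l)}}{\ell_j\cdots\ell_{l-1}}
\]
has a positive limit and an integrable derivative. Suppose instead that $i$ became inactive at stage $j$. Then $m_i\equiv0$, and $e^{z_u-z_e}$ is integrable. Indeed, it decays exponentially if $j=0$, and it equals $\ell_{j-1}'\,\ell_{j-1}^{-s+o(1)}$ with $s>1$ if $j\ge1$.

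On the forest, solve
\[
g_u-g_e=\log\frac{m_i}{(d_u-2)\,\ell_j'}\qquad\text{for each $i=(u,e)$ that became active at stage $j$},
\]
with $g(t)$ a fixed linear function of the right sides. Then $g$ converges and $g'$ is integrable. Put $\xi=z+g$. The quantity $(d_u-2)e^{\xi_u-\xi_e}$ equals $m_i$ at active incidences and is integrable at inactive ones. By \eqref{eq:z}, $\sum_{e\in E_u}e^{\xi_u-\xi_e}$ is $1$ plus a nonnegative integrable function. As $m$ is bounded, $(d_u-2)p_\xi(u,e)-m(u,e)$ is integrable for every incidence. By \eqref{eq:treecurv} and \eqref{eq:z}, the restriction of $\xi$ to $E$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The Hessian of $\Phi$ is a sum of matrices $(d_u-2)(\operatorname{diag}p-pp^{\mathsf T})$ with $p=p_x(u,\cdot)$. So it is symmetric, with zero row sums and nonpositive off-diagonal entries. The difference $\zeta=x-\xi$ satisfies the equation in Lemma \ref{lem:consensus}, where $L(t)$ is the average of the Hessian over the segment from $\xi(t)$ to $x(t)$ and $r=-\xi'-\kappa(\xi)$. Hence $\zeta$ converges, which gives the expansion of $\log w_e$ in \eqref{eq:expansion}.

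All ratios $w_e/w_f$ therefore converge in $[0,\infty]$. So the normalized lengths converge, and by \eqref{eq:treecurv} so do the curvatures. Since $\kappa_e=-x_e'$ and $x_e/t\to\alpha_e^{(0)}$, the limit of $\kappa_e$ is $-\alpha_e^{(0)}$. An edge with positive normalized limit must maximize $\alpha_e^{(0)}$. So the limit has constant curvature $\kappa^*=-\max_e\alpha_e^{(0)}$.

For nonempty $F\subseteq E$, the definition of $\alpha^{(0)}$ gives
\[
-\kappa^*|F|\ge\sum_{e\in F}\alpha_e^{(0)}\ge\sum_{u:\ E_u\subseteq F}(d_u-2),
\]
where the leaves account for the terms $-b_e$. Now let $F$ be the set of edges that maximize $\alpha^{(0)}$. If $m^{(0)}(u,e)>0$ for some $e\in F$, then $e$ also minimizes $\alpha^{(0)}$ on $E_u$, so $E_u\subseteq F$. Both inequalities are then equalities, and the formula for $\kappa^*$ follows.
\end{proof}

\section{Conclusions}

The Ricci flow of \cite{BLLWY}, started from a metric, needs no surgery. Among the scale invariant choices $\gamma(x)=x^a$, it converges on all graphs exactly when the random walk does not depend on the metric. On trees it also converges for $\gamma(x)=1/x$. Two questions are not settled here. Our periodic solutions are highly symmetric, and we do not know whether convergence can fail for an open set of initial metrics. We also do not know whether the flow converges on every tree when $a\notin\{0,-1\}$.

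\begin{thebibliography}{99}

\bibitem{BCH}
S.~Bai, H.~Cheng, and B.~Hua.
\newblock Discrete Einstein metrics on trees.
\newblock arXiv:2604.22449, 2026.

\bibitem{BHLL}
S.~Bai, B.~Hua, Y.~Lin, and S.~Liu.
\newblock On the Ricci flow on trees.
\newblock arXiv:2509.22140, 2025.

\bibitem{BLLWY}
S.~Bai, Y.~Lin, L.~Lu, Z.~Wang, and S.-T. Yau.
\newblock Ollivier Ricci-flow on weighted graphs.
\newblock {\em Amer. J. Math.}, 146:1723--1747, 2024. arXiv:2010.01802.

\bibitem{BLL}
S.~Bai, S.~Liu, and X.~Lai.
\newblock The weighted Forman and Lin-Lu-Yau Ricci flow on graphs.
\newblock arXiv:2601.02673, 2026.

\bibitem{Bla}
D.~Blackwell.
\newblock Discrete dynamic programming.
\newblock {\em Ann. Math. Statist.}, 33:719--726, 1962.

\bibitem{BCLMP}
D.~Bourne, D.~Cushing, S.~Liu, F.~M\"unch, and N.~Peyerimhoff.
\newblock Ollivier--Ricci idleness functions of graphs.
\newblock {\em SIAM J. Discrete Math.}, 32:1408--1424, 2018.

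\bibitem{Ham}
R.~Hamilton.
\newblock Three-manifolds with positive Ricci curvature.
\newblock {\em J. Differential Geom.}, 17:255--306, 1982.

\bibitem{HT}
J.~M. Hendrickx and J.~N. Tsitsiklis.
\newblock Convergence of type-symmetric and cut-balanced consensus seeking systems.
\newblock {\em IEEE Trans. Automat. Control}, 58:214--218, 2013.

\bibitem{LM}
R.~Li and F.~M\"unch.
\newblock The convergence and uniqueness of a discrete-time nonlinear Markov chain.
\newblock arXiv:2407.00314, 2024.

\bibitem{LL}
Y.~Lin and S.~Liu.
\newblock The Ricci flow with prescribed curvature on graphs.
\newblock arXiv:2603.10479, 2026.

\bibitem{LLY}
Y.~Lin, L.~Lu, and S.-T. Yau.
\newblock Ricci curvature of graphs.
\newblock {\em Tohoku Math. J.}, 63:605--627, 2011.

\bibitem{LY}
S.~Liu and Y.~Yang.
\newblock Equivalence of Lin--Lu--Yau curvature and 1/2-Ollivier curvature on weighted graphs.
\newblock arXiv:2608.05939, 2026.

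\bibitem{MY}
J.~Ma and Y.~Yang.
\newblock A modified Ricci flow on arbitrary weighted graph.
\newblock {\em J. Geom. Anal.}, 35, 2025.

\bibitem{MW}
F.~M\"unch and R.~K. Wojciechowski.
\newblock Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds.
\newblock {\em Adv. Math.}, 356, 2019.

\bibitem{NLLG}
C.-C. Ni, Y.-Y. Lin, F.~Luo, and J.~Gao.
\newblock Community detection on networks with Ricci flow.
\newblock {\em Sci. Rep.}, 9, 2019.

\bibitem{Oll}
Y.~Ollivier.
\newblock Ricci curvature of Markov chains on metric spaces.
\newblock {\em J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Per}
G.~Perelman.
\newblock The entropy formula for the Ricci flow and its geometric applications.
\newblock arXiv:math/0211159, 2002.

\bibitem{Sla}
K.~Sladk\'y.
\newblock Bounds on discrete dynamic programming recursions I: models with non-negative matrices.
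\newblock {\em Kybernetika}, 16:526--547, 1980.

\bibitem{Smith}
H.~L. Smith.
\newblock {\em Monotone Dynamical Systems}.
\newblock American Mathematical Society, 1995.

\bibitem{SHNGS}
D.~Soudry, E.~Hoffer, M.~S. Nacson, S.~Gunasekar, and N.~Srebro.
\newblock The implicit bias of gradient descent on separable data.
\newblock {\em J. Mach. Learn. Res.}, 19, 2018.

\bibitem{Zijm}
W.~H.~M. Zijm.
\newblock {\em Nonnegative Matrices in Dynamic Programming}.
\newblock Mathematisch Centrum, Amsterdam, 1983.

\end{thebibliography}

\end{document}
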